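# Probit clocks and additive delays for scale-resolved forecast-error growth in a three-level Lorenz-96 system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band-mean forecast errors are usually timed against a prescribed logistic curve. We derive their growth law from the equations of motion. The setting is the three-level Lorenz-96 system with additive noise of any positive amplitude, shared by truth and forecast. The only dynamical assumption is a positive top Lyapunov exponent, which we also prove on an open set of parameters. For initial errors of size $\epsilon$, the mean of every band energy and budget term is a contour integral in which amplitude, initial-error ensemble and observable enter through separate factors. The remainder is $O(\epsilon^\kappa)$, $\kappa>0$, uniformly in lead time. With $N=\ln(1/\epsilon)$, all bands and all ensembles therefore follow one explicit curve to within $O(1/N)$, after a time shift equal to a band lag plus an initial-error delay. The delay is given by a tangent-linear formula and is independent of band and threshold. The coordinate that advances uniformly is the probit of the mean error. The logit speed is not constant and decays like $N^{-1/2}$. Interlevel error-energy exchange acts at an asymptotically constant relative rate. The noise-free model and finite initial errors are not covered.

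> Forecasts that start with very small errors do not all fail at the same time, because some pass through more unstable states than others. This spread of failure times sets the shape of the mean error curve. We prove that in a noisy Lorenz-96 model the shape is Gaussian and common to every scale of motion. Changing the initial perturbation or the verified scale band shifts the curve in time, and the two shifts add.

## I. Introduction

Mean forecast error is commonly described by a scalar saturation law [1,2]. Logistic-like curves have been derived for particular low-order chaotic systems [3]. Stochastic versions of the scalar laws represent differences among forecasts [4,5], but they postulate an equation for the error.

Peña [6] recently used the logit of each normalized band error as a growth clock and transformed the exact error-energy budget into those coordinates. His simulations of a three-level Lorenz-96 system showed three regularities:

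- After a transient, fast-only initial errors approximately reproduced the control curve with a constant delay.
- The middle band lagged in both experiments.
- Interlevel exchange removed slow-level error at a nearly steady relative rate.

These findings were descriptive, and the logistic reference was chosen a priori. A companion paper derives that reference within an assumed spectral closure [7].

A second line of work starts from the dynamics. Fluctuations of finite-time Lyapunov exponents spread predictability times, and a Gaussian approximation to this spread is familiar in tangent-linear theory [8,9]. Baxendale and Stroock [10] estimated the separation times of nearby trajectories of stochastic flows on compact manifolds. Their approach later gave exponential relaxation of two-point motions in fluid models [11]. These results locate the loss of predictability on the time scale $\ln(1/\epsilon)$. They do not give the mean curve through nonlinear saturation, or the order-one time offsets that the observations above concern.

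This paper makes four contributions.

(i) We factorize the mean error of a chaotic quadratic system, with a power-law remainder valid at all leads (Sec. II).

(ii) We verify the structural hypothesis for the three-level Lorenz-96 system at every forcing and nonzero coupling, and prove chaos in one regime (Sec. III).

(iii) We prove small-error forms of the three regularities, with a formula for the delay (Sec. IV).

(iv) We show that the probit is the only asymptotically uniform clock, up to scale and origin (Sec. IV C).

Section V relates the results to Koopman coordinates and states their limitations. No simulations are reported.

## II. Growth clocks of a quadratic system

### A. Twin forecasts

Truth and forecast solve, with the same Brownian motion $W$,

$$dU=[f+AU+B(U,U)]\,dt+\Sigma\,dW,\qquad U\in\mathbb R^d. \tag{1}$$

Here $B$ is symmetric and bilinear with $\langle U,B(U,U)\rangle=0$. The linear part satisfies $\langle U,AU\rangle\le-\nu|U|^2$ for some $\nu>0$, and $\Sigma$ is invertible. The midpoint $m$ of the two states and their difference $\delta$ obey

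$$dm=[f+Am+B(m,m)+\gamma B(\delta,\delta)]\,dt+\Sigma\,dW,\qquad \dot\delta=\mathcal J(m)\delta, \tag{2}$$

with $\mathcal J(m)=A+2B(m,\cdot)$ and $\gamma=1/4$. The midpoint form of the error equation is noted in [6]. Setting $\gamma=0$ gives the tangent system, for which we write $\delta_t=M_t\delta_0$. The two systems differ only by a drift in the directly forced variable $m$, and the proof rests on this fact.

Forecasts are verified at multiples of an arbitrary fixed output interval, which we take as the time unit. Leads $t$ are therefore integers. Let $P$ and $P_0$ be the one-step transition operators for $\gamma=1/4$ and $\gamma=0$. We use two hypotheses.

**(H1)** For both values of $\gamma$ and every positive time, Eq. (2) has a jointly continuous transition density on $\{\delta\ne0\}$, and reaches every open subset with positive probability from every point.

**(H2)** The top Lyapunov exponent $\lambda$ is positive.

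An *observable* is a real measurable function with $|\varphi(m,\delta)|\le C|\delta|(1+|m|+|\delta|)^l$ for some $l$.

An *ensemble* is a random initial condition $(m_0,\delta_0=\epsilon v)$, independent of $W$, such that

$$|v|\le K_0,\qquad \mathbb E\big(e^{a_0|m_0|^2}+|v|^{-a_0}\big)\le K_0$$

for fixed $a_0,K_0>0$. Its law may depend on $\epsilon$, so the initial truth can be held fixed. Write $\bar\varphi(t)=\mathbb E\varphi(m_t,\delta_t)$. Constants may depend on the model, $a_0$, $K_0$ and $\varphi$, but never on $\epsilon$ or $t$.

### B. Factorization of the mean error

Let $\Lambda(s)=\lim t^{-1}\ln\mathbb E|M_tv|^s$ be the moment Lyapunov exponent [12]. Lemma 2 shows that it is analytic near zero, with $\Lambda'(0)=\lambda$ and $\sigma^2:=\Lambda''(0)>0$. Its local inverse is

$$s(\zeta)=\frac{\zeta}{\lambda}-\frac{\sigma^2\zeta^2}{2\lambda^3}+O(\zeta^3). \tag{3}$$

**Theorem 1.** *Under (H1) and (H2), the twin process has a unique stationary law $\mu$ on $\{\delta\neq0\}$. There are $\kappa,\omega_0>0$ such that, for every observable and ensemble, and uniformly in $t\ge0$,*

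$$\bar\varphi(t)=\frac1{2\pi i}\int_\Gamma e^{\zeta t}\,\epsilon^{s(\zeta)}\,a(\zeta)\,c_\varphi(\zeta)\,\frac{d\zeta}{\zeta}+O(\epsilon^\kappa). \tag{4}$$

*The path $\Gamma$ runs from $-i\omega_0$ to $i\omega_0$ in the disc $|\zeta|\le\omega_0$ and passes to the right of zero. The factors $a$ and $c_\varphi$ are analytic and bounded on this disc. The first is*

$$a(\zeta)=\lim_{t\to\infty}e^{-\zeta t}\,\mathbb E|M_tv|^{s(\zeta)},\qquad a(0)=1. \tag{5}$$

*The second depends on neither $\epsilon$ nor the ensemble, and $c_\varphi(0)=\mu(\varphi)$.*

The proof occupies the rest of this section. It uses regeneration of Markov additive processes [13], a renewal decomposition of Stone's type [14], and the drift function of [10,11].

### C. Tangent reference

Put $u=\ln|\delta|$, $\theta=\delta/|\delta|$, $\xi=(m,\theta)$ and $u^*=\sup_{0\le t\le1}|u_t-u_0|$. Let $H=|m|^2+\gamma|\delta|^2$, $\rho=e^{-\nu}$ and $\vartheta_*=\nu/(4\|\Sigma\|^2)$.

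**Lemma 1.** *For either $\gamma$, any $0<\vartheta\le\vartheta_*$ and any $c\ge0$,*

$$\mathbb E\exp(\vartheta H_1+cu^*)\le C\exp(\rho\vartheta H_0).$$

*Proof.* Energy conservation gives $\langle m,B(\delta,\delta)\rangle+2\langle\delta,B(m,\delta)\rangle=0$. Hence

$$dH\le(-2\nu H+2|f||m|+\operatorname{tr}\Sigma\Sigma^{\mathsf T})\,dt+2\langle m,\Sigma\,dW\rangle .$$

Let $\vartheta_t=\vartheta e^{-\nu(1-t)}$. By Itô's formula, the process $\exp(\vartheta_tH_t+c'\int_0^t|m|-Ct)$ has relative drift at most

$$-\tfrac12\nu\vartheta_t|m|^2+(c'+2\vartheta_t|f|)|m|+\vartheta_t\operatorname{tr}\Sigma\Sigma^{\mathsf T}-C .$$

This is negative for large $C$, so the process is a supermartingale on $[0,1]$ and there is no explosion. Finally, $|\dot u|\le\|\mathcal J(m)\|\le C(1+|m|)$. ∎

Fix $\vartheta=\frac12\min(\vartheta_*,a_0)$ and $V=e^{\vartheta|m|^2}$. For $\gamma=0$, the process $\xi$ is Markov and $u$ is additive. Define

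$$Q_sg(\xi)=\mathbb E_\xi\big[e^{s(u_1-u_0)}g(\xi_1)\big].$$

By Lemma 1, $Q_s$ is an entire family of bounded operators on functions with $|g|\le CV$.

Hypothesis (H1) supplies a minorization. Choose open sets $\mathcal O',\mathcal O$ such that the time-$\frac12$ density is bounded below on $\mathcal O'\times\mathcal O$. The probability of lying in $\mathcal O'$ at time $\frac12$ is positive and lower semicontinuous in the starting point. For every compact $\mathcal K\subset\{\delta\ne0\}$, therefore,

$$P(x,\cdot)\ge c_{\mathcal K}\,\mathrm{Leb}|_{\mathcal O}\qquad(x\in\mathcal K), \tag{6}$$

with $c_{\mathcal K}>0$. The same argument applies to $P_0$.

**Lemma 2.** *Under (H1), there is $\zeta_1>0$ such that, for complex $s$ near zero,*

$$Q_s^t=e^{t\Lambda(s)}\Omega_s+O(e^{-\zeta_1t}). \tag{7}$$

*Here $\Lambda$ and the rank-one operator $\Omega_s$ are analytic in $s$, and $r_s:=\Omega_s1$ satisfies $r_0=1$. Moreover $\Lambda(0)=0$, $\Lambda''(0)>0$, and $t^{-1}\ln|M_tv|\to\Lambda'(0)$ almost surely for every $m_0$ and $v\ne0$.*

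*Proof.* By Eq. (6), the tangent kernel for the new state $\xi'$ and the increment $y$ of $u$ splits as

$$P_0=T+\iota(\xi)\,\pi(d\xi')\,k(y)\,dy,\qquad T\ge0,\qquad \iota=c_0\mathbf 1_{\{|m|\le R_0\}} .$$

Here $\pi$ is a compactly supported probability and $k$ is a $C_c^\infty$ probability density. We choose $R_0$ so that $\iota=c_0>0$ on the support of $\pi$, and so that $Q_0V\le V/4$ for $|m|>R_0$. Call a step drawn from the second term a regeneration. Set

$$\hat k(s)=\int e^{sy}k(y)\,dy,\qquad T_s=Q_s-\hat k(s)\,\iota\otimes\pi .$$

For a large constant $C_1$,

$$T_0(V+C_1)\le\begin{cases}(1-c_0/2)\,C_1,&|m|\le R_0,\\ V/4+C_1,&|m|>R_0.\end{cases}$$

Thus $T_0$ is a strict contraction for the weight $V+C_1$. Since $\|T_s\|\le\|T_{\operatorname{Re}s}\|$, continuity gives $p_0\in(0,\frac14]$ and $\zeta_0>0$ such that

$$R=R(\zeta,s)=\sum_{t\ge0}e^{-\zeta t}T_s^t$$

converges geometrically and uniformly for $\operatorname{Re}\zeta\ge-\zeta_0$ and $|\operatorname{Re}s|\le p_0$. Summing over regenerations yields

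$$\sum_{t\ge0}e^{-\zeta t}Q_s^t=R+\frac{e^{-\zeta}\hat k(s)\,(R\iota)\otimes(\pi R)}{1-D(\zeta,s)},\qquad D=e^{-\zeta}\hat k(s)\,\pi R\iota . \tag{8}$$

Because $\iota=(1-T_0)1$, we have $R(0,0)\iota=1$ and $D(0,0)=1$. In fact

$$D(\zeta,s)=\mathbb E\,e^{sS-\zeta\tau},$$

where $\tau$ is the length of one regeneration cycle and $S$ is its increment of $u$. The increment contains a summand of density $k$ that is independent of the rest of the cycle. Also $\mathbb P(\tau=1)=c_0>0$.

It follows that, modulo $2\pi i$, the only zero of $1-D(\cdot,0)$ in $\operatorname{Re}\zeta\ge0$ is a simple zero at $\zeta=0$. For small $\zeta_1$ and $s$, there is then exactly one zero $\zeta=\Lambda(s)$ in $\operatorname{Re}\zeta\ge-\zeta_1$. Cauchy's formula applied to Eq. (8) gives Eq. (7). It also shows that $r_s$ is an analytic, nonzero multiple of $R(\Lambda(s),s)\iota$.

Differentiating $D(\Lambda(s),s)=1$ gives

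$$\Lambda'(0)=\frac{\mathbb ES}{\mathbb E\tau},\qquad \Lambda''(0)=\frac{\mathbb E(S-\Lambda'(0)\tau)^2}{\mathbb E\tau}>0 .$$

The almost sure limit follows from Eq. (7) for small real $s$, Chernoff's bound and the Borel–Cantelli lemma. ∎

Hence $\Lambda'(0)=\lambda$. Using (H2), fix $0<p\le\min(p_0,a_0/2)$ so small that $\Lambda(-p)<0$, and so that Lemma 2 applies on $|s|\le p$ with $\operatorname{Re}\Lambda(s)>-\zeta_1$. Then

$$\|Q_{-p}^t\|\le Ce^{t\Lambda(-p)},\qquad D(\zeta,-p)<1\quad\text{for real }\zeta>\Lambda(-p). \tag{9}$$

### D. Finite errors and saturation

From now on $H=|m|^2+|\delta|^2/4$. Define $\chi=\mathbf 1_{\{|\delta|\le1\}}$ and $\mathcal W=e^{\vartheta H}(1+|\delta|^{-p})$.

**Lemma 3.** *If $|g|\le\mathcal W$, then $|Pg-P_0(\chi g)|\le C|\delta|^{1-p}V$ on $\{|\delta|\le1\}$.*

*Proof.* Neither system explodes, so Girsanov's theorem applies. The relative entropy of the tangent path law with respect to the twin path law on $[0,1]$ is

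$$\mathcal H=\tfrac1{32}\,\mathbb E_{\gamma=0}\int_0^1|\Sigma^{-1}B(\delta_t,\delta_t)|^2dt\le C|\delta|^4V^{2(1-\rho)} .$$

The bound is Lemma 1 with a sufficiently small exponent. Lemma 1 with exponent $2\vartheta$ gives

$$(P+P_0)|\chi g|^2\le C|\delta|^{-2p}V^{2\rho}.$$

The squared Hellinger distance is at most $\mathcal H$, so the Cauchy–Schwarz inequality yields

$$|(P-P_0)(\chi g)|\le\big[2\mathcal H\,(P+P_0)|\chi g|^2\big]^{1/2}\le C|\delta|^{2-p}V .$$

The remaining part satisfies $|P((1-\chi)g)|\le2P(|\delta|e^{\vartheta H})\le C|\delta|V$. ∎

**Lemma 4.** *There is a unique stationary law $\mu$ on $\{\delta\ne0\}$, and $|P^tg-\mu(g)|\le Ce^{-ct}\mathcal W$ whenever $|g|\le\mathcal W$, with $c>0$.*

*Proof.* Take $e^{\Lambda(-p)}<\varrho<1$ and set $\widetilde V=\sum_t\varrho^{-t}Q_{-p}^tV$. Then $V\le\widetilde V\le CV$ and $Q_{-p}\widetilde V\le\varrho\widetilde V$.

Let $g_0=\chi|\delta|^{-p}\widetilde V$. Lemma 3 for $|\delta|\le1$, and Lemma 1 for $|\delta|>1$, give

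$$Pg_0\le\varrho g_0+C_2e^{\vartheta H}.$$

Lemma 1 also gives $Pe^{\vartheta H}\le\frac12\varrho e^{\vartheta H}+C$. Therefore $\mathcal V=g_0+(2C_2/\varrho)e^{\vartheta H}$ satisfies $P\mathcal V\le\varrho\mathcal V+C$.

The function $\mathcal V$ is comparable to $\mathcal W$, so its sublevel sets are relatively compact in $\{\delta\ne0\}$ and obey Eq. (6). Harris' theorem [15] states that such a drift inequality and minorization imply a unique stationary law, with geometric convergence in the $(1+\mathcal V)$-weighted supremum norm. ∎

By uniqueness, $\mu$ is also stationary in continuous time. By (H1), it has a density.

### E. Proof of Theorem 1

*Step 1: reduction to the tangent system.* Set

$$\psi_\zeta=\sum_{t\ge0}e^{-\zeta t}P^t(P\varphi-\varphi).$$

By Lemma 4, $\psi_\zeta$ is analytic in $\zeta$ and $|\psi_\zeta|\le C\mathcal W$ for $\operatorname{Re}\zeta\ge-\zeta_2$, where $\zeta_2>0$. We take $\zeta_2<\min(\zeta_0,-\Lambda(-p))$.

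Define $g_\zeta=(1-e^{-\zeta}P_0)(\chi\psi_\zeta)$. For $u\le0$,

$$g_\zeta=P\varphi-\varphi+e^{-\zeta}\,[P\psi_\zeta-P_0(\chi\psi_\zeta)],$$

which is $O(e^{(1-p)u}V)$ by Lemmas 1 and 3. For $u>0$, we have $|g_\zeta|\le CP_0(e^{-u}V)\le Ce^{-u}V$. Thus

$$|g_\zeta|\le Ce^{-|u|/2}V. \tag{10}$$

Equation (9) gives $e^{-\zeta t}P_0^t(\chi\psi_\zeta)\to0$, and hence

$$\chi\psi_\zeta=\sum_{t\ge0}e^{-\zeta t}P_0^tg_\zeta. \tag{11}$$

All the nonlinear dynamics is now contained in a source that is localized in $u$.

*Step 2: zeros of $1-D$.* Let $\zeta=i\omega$ with $|\omega|\le\pi$.

- For $-p\le\operatorname{Re}s<0$, convexity gives $|D|\le D(0,\operatorname{Re}s)<1$.
- For imaginary $s\ne0$, we have $|D|\le|\hat k(s)|<1$.
- For $s=0$, $D=1$ only when $\omega=0$.

In addition, $\partial_sD(0,0)=\lambda\,\mathbb E\tau>0$, and $\hat k$ makes $D$ decay rapidly as $|\operatorname{Im}s|\to\infty$. Compactness and Rouché's theorem allow three successive choices:

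1. Choose $p_1\in(0,p]$ so that $s=0$ is the only zero of $1-D(0,\cdot)$ in the strip $-p\le\operatorname{Re}s\le p_1$.
2. Choose $\omega_0<\min(\zeta_2,1)$ so that, for $|\zeta|\le\omega_0$, the only zero in this strip is the simple zero $s(\zeta)$, and $|s(\zeta)|\le p_1/2$. By Eq. (3), we may also require $\operatorname{Re}s(i\omega)\ge c\omega^2$ for $|\omega|\le\omega_0$.
3. Choose $\kappa\in(0,p_1]$ so that there is no zero with $-p\le\operatorname{Re}s\le\kappa$ when $\zeta=i\omega$ and $\omega_0\le|\omega|\le\pi$.

*Step 3: the residue.* Paths with no regeneration contribute $\sum_te^{-\zeta t}T^tg_\zeta$ to Eq. (11). This is $O(e^{p_0u}V)$, because $|g_\zeta|\le Ce^{p_0u}V$ and $T_{p_0}$ is a contraction.

The contribution $\Psi$ of the other paths contains a convolution with $k$, so it is continuous in $u$. The transform $\hat g(s)=\int e^{-su}g\,du$ turns $P_0$ into $Q_s$. By Eq. (10), $\hat g_\zeta$ is analytic and $O(V)$ for $|\operatorname{Re}s|\le p_0$. On $\operatorname{Re}s=-p$ all series converge absolutely by Eq. (9). Fourier inversion of Eq. (8) therefore gives

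$$\Psi(\xi,u)=\frac1{2\pi i}\int_{\operatorname{Re}s=-p}e^{su}\,\frac{e^{-\zeta}\hat k(s)\,(R\iota)(\xi)\,\pi R\hat g_\zeta}{1-D(\zeta,s)}\,ds .$$

The factor $\hat k$ makes the integrand integrable on vertical lines. Let $u\le0$.

For $\zeta=i\omega$ with $\omega_0\le|\omega|\le\pi$, move the line to $\operatorname{Re}s=\kappa$. No pole is crossed, so $\psi_\zeta=O(e^{\kappa u}V)$.

For $|\zeta|\le\omega_0$, move the line to $\operatorname{Re}s=p_1$. One pole is crossed. Its residue depends on $\xi$ only through $R\iota$, which is proportional to $r_{s(\zeta)}$. Thus

$$\psi_\zeta=e^{s(\zeta)u}\,r_{s(\zeta)}(\xi)\,\tilde c(\zeta)+O(e^{\kappa u}V), \tag{12}$$

with $\tilde c$ analytic and independent of $(\xi,u)$. Since $\psi_0=\mu(\varphi)-\varphi$, letting $u\to-\infty$ gives $\tilde c(0)=\mu(\varphi)$.

*Step 4: return to lead time.* Set

$$c_\varphi(\zeta)=\frac{\zeta\,\tilde c(\zeta)}{e^\zeta-1},\qquad a(\zeta)=\mathbb E\big[|v|^{s(\zeta)}r_{s(\zeta)}(m_0,v/|v|)\big].$$

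The ensemble bounds give $\mathbb E[V(m_0)|v|^{\pm p}]\le C$. Equation (7) therefore implies Eq. (5). Averaging Eq. (12) gives, for $|\zeta|\le\omega_0$,

$$\bar\psi_\zeta:=\sum_{t\ge0}e^{-\zeta t}[\bar\varphi(t+1)-\bar\varphi(t)]=\epsilon^{s(\zeta)}a(\zeta)c_\varphi(\zeta)\,\frac{e^\zeta-1}{\zeta}+O(\epsilon^\kappa). \tag{13}$$

On the rest of the segment $[-i\pi,i\pi]$, we have $\bar\psi_\zeta=O(\epsilon^\kappa)$. Inverting the generating function gives

$$\bar\varphi(t)=\bar\varphi(0)+\frac1{2\pi i}\int_{-i\pi}^{i\pi}\frac{e^{\zeta t}\,\bar\psi_\zeta}{e^\zeta-1}\,d\zeta,$$

where the middle of the path is replaced by $\Gamma$.

The term $\bar\varphi(0)$ and the outer segments contribute $O(\epsilon^\kappa)$. The remainder in Eq. (13) is analytic on the disc. For that term, move $\Gamma$ across zero to the left semicircle, where $|e^{\zeta t}|\le1$. The residue and the semicircle each contribute $O(\epsilon^\kappa)$, uniformly in $t$. The main term is Eq. (4). ∎

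## III. The three-level Lorenz-96 system

### A. Model and regimes

The model [6,16] has periodic rings $X,Y,Z$ of lengths $K$, $KJ$ and $KJI$. Its drift is

$$\begin{aligned}
\dot X_k&=X_{k-1}(X_{k+1}-X_{k-2})-X_k+F-\alpha\textstyle\sum_{\lfloor j/J\rfloor=k}Y_j,\\
\dot Y_j&=-c_xb_xY_{j+1}(Y_{j+2}-Y_{j-1})-c_xY_j+\alpha X_{\lfloor j/J\rfloor}-\beta\textstyle\sum_{\lfloor n/I\rfloor=j}Z_n,\\
\dot Z_n&=-c_yb_yZ_{n+1}(Z_{n+2}-Z_{n-1})-c_yZ_n+\beta Y_{\lfloor n/I\rfloor},
\end{aligned} \tag{14}$$

with $b_x,b_y,c_x,c_y>0$. Advection conserves energy and the coupling is antisymmetric. Adding $\Sigma\,dW$ therefore gives Eq. (1), with $\nu=\min(1,c_x,c_y)$ before time is rescaled. The noise cancels from the error equation, so the error-energy budget of [6] is unchanged.

### B. Accessibility of the error

**Proposition 1.** *If $K\ge9$ and $\alpha\beta\ne0$, then (H1) holds for every $F$ and every invertible $\Sigma$. It also holds for a single ring of length at least nine.*

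This includes the parameter values of both regimes in [6].

*Proof.* We first check Hörmander's parabolic bracket condition. Let $\mathfrak h$ consist of the matrices $G$ for which the vector field $(0,G\delta)$ lies in the $C^\infty$-module generated by the Hörmander brackets. That module contains every $\partial_{m_j}$. Consequently $\mathfrak h$ is a Lie algebra containing each $G_j=2B(e_j,\cdot)$. Bracketing with the drift shows that it is closed under $G\mapsto[G,A]$.

Write $E_{i,j}$ for the elementary matrices. On the $X$ ring,

$$G_j=E_{j-1,j-2}+E_{j+1,j+2}-E_{j+1,j-1}-E_{j+2,j+1}.$$

For ring length at least nine, multiplication gives

$$[G_{j-1},G_{j+3}]=E_{j+2,j},\qquad [G_j,E_{j+2,j}]=E_{j+1,j}.$$

The cyclic family $E_{j+1,j}$ generates all traceless matrices on the ring. This single-ring fact is due to [17]. The other rings are reflections of the first, up to constant factors.

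Now take distinct sites $i,j$ of one level and distinct sites $k,l$ of the next faster level. Then

$$[E_{k,l},[E_{i,j},A]]=-A_{jk}E_{i,l}-A_{li}E_{k,j}.$$

If $k$ is coupled to $j$ and $l$ is not coupled to $i$, this isolates $E_{i,l}$. The opposite choice isolates $E_{k,j}$. The elementary matrices in $\mathfrak h$ thus connect all sites in both directions, so $\mathfrak h\supset\mathfrak{sl}(d)$.

Since $\mathfrak{sl}(d)\delta=\mathbb R^d$ for $\delta\ne0$, the brackets span everywhere. Hörmander's theorem then gives a jointly smooth transition density [18].

For reachability, the support theorem [19] reduces the question to approximate controllability. As $\Sigma$ is invertible, any smooth path of $m$ can be imposed, for either $\gamma$. A short, large pulse of $m$ along $e_j$ applies a matrix arbitrarily close to $e^{rG_j}$, for any real $r$. Products of these matrices form $SL(K)\times SL(KJ)\times SL(KJI)$. This group is transitive on the dense set of errors whose three level components are all nonzero.

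A vanishing level component can be filled in arbitrarily short time. First move a nonzero neighboring component so that the coupling into the empty level is nonzero. Then hold $m=0$ briefly.

We can therefore steer $\delta$ arbitrarily quickly to a neighborhood of any point. Choose this point so that the flow with $m=0$ reaches the target at the prescribed time. Short ramps set the endpoint values of $m$ with negligible effect on $\delta$. ∎

### C. A regime with proved chaos

Bedrossian, Blumenthal and Punshon-Smith [17, Corollary D] consider a ring of length at least seven, with no constant forcing and fixed additive noise on at least two adjacent sites. They prove that its top exponent is positive when the damping is small enough. By rescaling, the same holds at fixed damping and large noise.

**Proposition 2.** *Let $K\ge9$, and let $\Sigma$ be a sufficiently large multiple of the identity. Then (H2) holds for all sufficiently small $F$ and sufficiently small nonzero $\alpha,\beta$.*

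*Proof.* At $F=\alpha=\beta=0$, each ring has a positive exponent by the cited result. Call the smallest one $\lambda_*$. By Lemma 2, applied to a ring on which it is nonzero, every nonzero tangent vector grows almost surely at rate at least $\lambda_*$.

Let $(F,\alpha,\beta)\to0$ along a sequence. The corresponding exponents are the averages of $\langle\theta,\mathcal J(m)\theta\rangle$ under the stationary laws of $\xi$. Lemma 1 bounds the means of $V$ under these laws uniformly. A subsequence therefore converges to a stationary law of the uncoupled process, and the averages converge too. By the ergodic theorem, the limiting average is a mean growth rate, so it is at least $\lambda_*$. ∎

## IV. Results

Throughout this section the model is as in Proposition 1 and $\lambda>0$. For a nonzero band projection $\Pi_b$, let

$$E_b=|\Pi_b\delta|^2/K,\qquad L_b=\mu(E_b)>0,\qquad q_b=E_b/L_b .$$

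### A. One curve for all bands and ensembles

Let $\Phi$ be the standard normal distribution function. Define

$$N=\ln\frac1\epsilon,\qquad w=\frac{\sigma\sqrt N}{\lambda^{3/2}},\qquad y=\frac{t-N/\lambda}{w},\qquad \varsigma=\frac{\lambda^3s'''(0)}{\sigma^2},$$

$$\mathcal G(t)=\Phi(y)-\frac{\varsigma}{6w}(y^2-1)\Phi'(y). \tag{15}$$

This curve depends on the model only through three derivatives of $\Lambda$. We call any fixed range $|y|\le y_0$ the *ascent*.

**Theorem 2.** *Uniformly in $t\ge0$,*

$$\bar q_b(t)=\mathcal G(t-d_v-d_b)+O(1/N). \tag{16}$$

*The band lag $d_b=-c_{q_b}'(0)$ is independent of $\epsilon$ and of the ensemble. The initial-error delay is independent of the band and equals*

$$d_v=-\frac1\lambda\lim_{t\to\infty}\big(\mathbb E\ln|M_tv|-\lambda t\big). \tag{17}$$

*More generally, every observable satisfies*

$$\bar\varphi(t)=\mu(\varphi)\,\mathcal G(t-d_v)+c_\varphi'(0)\,\mathcal G'(t-d_v)+O(1/N). \tag{18}$$

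*Proof.* Put $d_v=-a'(0)$. The limit in Eq. (5) is uniform near zero, so differentiating it gives Eq. (17).

Let $t'=t-d_v-N/\lambda$. For $\zeta=i\omega$, Eq. (3) and the bound $\operatorname{Re}s(i\omega)\ge c\omega^2$ give

$$e^{\zeta t}\epsilon^{s(\zeta)}a\,c_\varphi=e^{\zeta t'+w^2\zeta^2/2}\Big[\mu(\varphi)\Big(1-\frac{\varsigma w^2\zeta^3}{6}\Big)+c_\varphi'(0)\zeta\Big]+\mathcal R,$$

where

$$|\mathcal R|\le C(\omega^2+N\omega^4+N^2\omega^6)\,e^{-c'N\omega^2}.$$

Since $\mathcal R/\zeta$ has no pole, it can be integrated along the imaginary axis. Its integral is $O(1/N)$.

For the other terms, extend $\Gamma$ to $\pm i\infty$ at an exponentially small cost, and use

$$\frac1{2\pi i}\int e^{\zeta t'+w^2\zeta^2/2}\,\zeta^{j-1}d\zeta=\partial_{t'}^j\Phi(t'/w),\qquad j=0,1,3 .$$

Because $\mathcal G'=\Phi'(y)/w+O(1/N)$, this proves Eq. (18). Equation (16) follows from $\mathcal G''=O(1/N)$. ∎

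### B. Constant delays and persistent band lags

Let $t_{v,b}(q)$ be the first lead at which $\bar q_b$ reaches $q$, with linear interpolation between outputs. Write $\Delta\bar q_{v,b}(t)=\bar q_b(t+1)-\bar q_b(t)$ for the ensemble $v$, and $*$ for convolution in lead time.

**Corollary 1.** *Uniformly for $q$ in compact subsets of $(0,1)$, with $y_q=\Phi^{-1}(q)$,*

$$t_{v,b}(q)=\frac N\lambda+wy_q+\frac\varsigma6(y_q^2-1)+d_v+d_b+O(N^{-1/2}). \tag{19}$$

*The following two relations hold with power-law accuracy, the second uniformly in lead time:*

$$\frac12+\sum_{t\ge1}[1-\bar q_b(t)]=\frac N\lambda+d_v+d_b+O(\epsilon^\kappa), \tag{20}$$

$$\Delta\bar q_{v,b}*\Delta\bar q_{v',b'}=\Delta\bar q_{v,b'}*\Delta\bar q_{v',b}+O(\epsilon^\kappa). \tag{21}$$

*Proof.* Interpolation changes Eq. (16) by $O(1/N)$. During the ascent, $\mathcal G'$ is bounded below by a multiple of $N^{-1/2}$. Inverting Eq. (16) therefore gives Eq. (19).

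The sum in Eq. (20) equals $-\partial_\zeta\bar\psi_\zeta$ at $\zeta=0$. Differentiate Eq. (13), and use Cauchy's estimate for the remainder.

The Fourier series of the two sides of Eq. (21) are products of the functions $\bar\psi_{i\omega}$. For $|\omega|\le\omega_0$, their main terms in Eq. (13) are bounded and give the same product. For the other frequencies, every factor is $O(\epsilon^\kappa)$. ∎

Take $v$ to be a small control perturbation and $v'$ a small fast-only perturbation, with zero $X$ component. Equation (19) gives

$$t_{v',b}(q)-t_{v,b}(q)=\frac1\lambda\lim_{t\to\infty}\big(\mathbb E\ln|M_tv|-\mathbb E\ln|M_tv'|\big)+O(N^{-1/2}). \tag{22}$$

The delay is the same for every band and threshold, and computing it requires only tangent-linear integrations.

Likewise, the lag between two bands is $d_b-d_{b'}$ for every ensemble. It belongs to the dynamics and cannot be inherited from the analyses. By Eq. (20), the area between the two band curves measures it to within $O(\epsilon^\kappa)$. Equation (21) provides a test of the factorization that involves no fitted growth law.

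### C. Which clock advances uniformly?

Applying $\Phi^{-1}$ to Eq. (16) gives, during the ascent,

$$w\,\Phi^{-1}(\bar q_b)=t-\frac N\lambda-\frac\varsigma6(y^2-1)-d_v-d_b+O(N^{-1/2}). \tag{23}$$

This determines the longitudinal–transverse geometry that [6] obtained by fitting. In the scaled probit coordinates of Eq. (23), the reference direction is $(1,\dots,1)$. The initial ensemble displaces the trajectory only along that direction. The transverse vector is the projection of $-(d_b)_b$, which is constant in time.

**Corollary 2.** *Let $h\in C^2(0,1)$ with $h'>0$. During the ascent,*

$$h(\bar q_b(t+1))-h(\bar q_b(t))=\frac{h'(\Phi(y))\,\Phi'(y)}{w}+O(1/N). \tag{24}$$

*The leading term is independent of $y$ if and only if $h$ is an affine function of $\Phi^{-1}$.*

*Proof.* Equation (16) gives $\bar q_b=\Phi(y)+O(N^{-1/2})$ and $\Delta\bar q_b=\Phi'(y)/w+O(1/N)$. Taylor's formula yields Eq. (24). Its numerator is the derivative of $h\circ\Phi$. ∎

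None of the linear, exponential, logistic and Gompertz clocks compared in [6] is therefore asymptotically uniform. The logit speed is, to leading order,

$$\frac{\lambda^{3/2}}{\sigma\sqrt N}\,\frac{\Phi'(y)}{\Phi(y)[1-\Phi(y)]}.$$

It is about 36% larger at $\bar q_b=0.05$ and $0.95$ than at $\bar q_b=1/2$. It also tends to zero with the initial error, so a fitted logit rate is not a constant of the system.

High coefficients of determination for logit fits are compatible with this conclusion. The function $\Phi(y)$ differs from $1/(1+e^{-1.702y})$ by less than $0.01$ [20].

### D. Budget terms and interlevel exchange

The production, redistribution, exchange and damping terms in the budget of [6] are polynomials in $(m,\delta)$ that vanish at $\delta=0$. They are therefore observables. So are the slow-level error energy and the exchange

$$\mathcal E_X=\tfrac12|\delta X|^2,\qquad \mathcal T_{XY}=\alpha\sum_j\delta X_{\lfloor j/J\rfloor}\,\delta Y_j .$$

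**Corollary 3.** *During the ascent, for every ensemble and every budget term $S_b$,*

$$\frac{\overline{\mathcal T}_{XY}(t)}{\overline{\mathcal E}_X(t)}=\frac{\mu(\mathcal T_{XY})}{\mu(\mathcal E_X)}+O(N^{-1/2}),\qquad
\frac{\overline S_b}{L_b\bar q_b(1-\bar q_b)}=\frac{\mu(S_b)}{L_b(1-\bar q_b)}+O(N^{-1/2}).$$

*Proof.* Equation (18) gives $\bar\varphi=\mu(\varphi)\Phi(y)+O(N^{-1/2})$. During the ascent, $\Phi(y)$ is bounded away from zero and one. ∎

The relative exchange rate is thus steady and equal to its saturation value.

Every transformed budget term also acquires the $1/(1-\bar q_b)$ dependence that [6] noted for damping. Stationarity makes the values $\mu(S_b)$ sum to zero over the complete budget. The order-one contributions therefore cancel and leave a small net clock speed.

## V. Discussion

### A. Relation to Logit–Koopman coordinates

By Eq. (7), the function $|\delta|^sr_s(m,\theta)$ is an exact eigenfunction of the stochastic Koopman operator of the tangent system, with eigenvalue $e^{\Lambda(s)}$. Theorem 1 expresses the mean of a nonlinear, saturating error as a superposition of these eigenfunctions. Saturation enters only through the weight $c_\varphi$.

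The logistic law has a representation of the same form:

$$\frac1{1+\epsilon^{-2}e^{-2\lambda t}}=\frac1{2\pi i}\int e^{\zeta t}\epsilon^{\zeta/\lambda}\,\frac{\pi\zeta/2\lambda}{\sin(\pi\zeta/2\lambda)}\,\frac{d\zeta}\zeta ,$$

with the integral taken over a vertical line in $0<\operatorname{Re}\zeta<2\lambda$. Its exponent $s(\zeta)=\zeta/\lambda$ corresponds to $\sigma=0$. The Logit–Koopman reference is thus a case without fluctuations in stretching, which Lemma 2 excludes here. When $N\sigma^2/\lambda$ is small, Eq. (4) suggests that $c_\varphi$ can dominate the shape, and a logistic fit may then be adequate.

### B. Limitations

The noise may be arbitrarily weak, but it must be present. The constants are not explicit and are not shown to be uniform as $\Sigma\to0$. Because the noise is shared, $L_b$ is the stationary twin error, which need not equal twice the climatological variance.

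At the parameter values of [6], positivity of $\lambda$ remains an assumption. The sign of $\mu(\mathcal T_{XY})$ is not determined here.

The initial error must be small on all levels. The coupled experiments of [6] are deterministic and begin with half-saturated fast levels. The theorems establish the observed regularities in the small-error limit of the noisy model, and they do not predict the numerical delay or exchange rate of those experiments.

## VI. Conclusions

In the noisy three-level Lorenz-96 system, a positive Lyapunov exponent determines the form of mean error growth from small initial errors through to saturation. Amplitude, initial ensemble and observable contribute separate factors, up to a power-law remainder. All bands consequently share one probit clock, with additive band lags and initial-error delays. Threshold-independent delays, persistent band offsets and a steady relative exchange rate all follow from this factorization, without a prescribed growth law or a closure.
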